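\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\diag}{diag}

\title[Substitutive subshifts with arbitrary expansion matrices]{Decidability of the isomorphism problem between substitutive subshifts with arbitrary expansion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

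\begin{document}

\begin{abstract}
Cabezas and Leroy showed that the factorization and isomorphism problems are decidable for aperiodic primitive constant-shape substitutions with the same expansion matrix. We prove that both problems are decidable for all primitive constant-shape substitutions. The expansion matrices are arbitrary and need not commute, and aperiodicity is not assumed. The main step is an effective Cobham theorem for minimal subshifts. We also determine exactly which pairs of expansion matrices generate a common aperiodic minimal subshift, and we show that aperiodicity and membership in the linear representation group are decidable.
\end{abstract}
\maketitle

\section{Introduction}

The classification problem asks when two dynamical systems are the same up to a change of coordinates. For subshifts over $\Z^d$, a \emph{factor map} is a continuous surjection commuting with the shift, and an \emph{isomorphism} (or \emph{conjugacy}) is a bijective factor map. When two subshifts are described by finite data, one may ask for an algorithm that decides whether such a map exists.

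For minimal substitutive subshifts over $\Z$, such an algorithm was given by F.~Durand and J.~Leroy \cite{DL}, after work of I.~Fagnot \cite{Fa} on constant-length substitutions. In higher dimension the length is replaced by an integer expansion matrix, which leads to the \emph{constant-shape substitutions} studied by C.~Cabezas \cite{Ca}. C.~Cabezas and J.~Leroy \cite{CL} proved that both problems are decidable for two primitive constant-shape substitutions, provided that they are aperiodic and have the same expansion matrix. We remove these two hypotheses.

\begin{maintheorem}\label{thmA}
Let $\zeta_1,\zeta_2$ be any two primitive constant-shape substitutions on $\Z^d$. It is decidable whether there is a factor map from $X_{\zeta_1}$ onto $X_{\zeta_2}$, and whether $X_{\zeta_1}$ and $X_{\zeta_2}$ are isomorphic.
\end{maintheorem}

We work in the larger class of \emph{$L$-automatic subshifts}, the orbit closures of configurations computed by a finite automaton in base $L$. In this class only the target needs to be minimal. If the two matrices have a common power, neither subshift needs to be minimal (Theorem~\ref{thm:general}).

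In dimension one, Cobham's theorem \cite{Co} reduces the aperiodic case to substitutions of equal length. No such reduction exists in higher dimension. A product of two one-dimensional subshifts can be automatic for both $\diag(2,3)$ and $\diag(4,3)$. Moreover, the parity of $\max\{n: u\in4^n\Z^2\}$ is self-similar under every expansion matrix $4A$ with $A\in GL_2(\Z)$; see \cite{CP,CS} for examples of this kind. So two matrices that generate the same subshift need not have commuting powers. Our main task is to recognize when a change of matrix is possible.

\begin{maintheorem}\label{thmB}
Let $L,M$ be expansion matrices and let $Y$ be a minimal $M$-automatic subshift. It is decidable whether $Y$ is $L$-automatic. If it is, one can compute a point of $Y$ that is automatic for both matrices, together with its two automata.
\end{maintheorem}

The proof also answers the question of \cite[Question 7.2]{CL}, which asks for a Cobham theorem for constant-shape substitutions. We say that $L$ and $M$ are \emph{commensurate}, with \emph{ratio} $b/a$, if $a,b\geq1$ are integers and the matrices $M^{-bn}L^{an}$ and $L^{-an}M^{bn}$, $n\geq0$, have bounded denominators. A \emph{splitting} of $(L,M)$ is a decomposition $\Q^d=E_1\oplus\dots\oplus E_s$ into subspaces invariant under both matrices, such that $L$ and $M$ are commensurate on each $E_i$. We always group the blocks so that their ratios are distinct.

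\begin{maintheorem}\label{thmC}
There is an aperiodic minimal subshift that is both $L$-automatic and $M$-automatic if and only if $(L^k,M^k)$ has a splitting for some $k\geq1$. This condition is decidable. It holds whenever a primitive substitutive subshift with matrix $L$ factors onto an aperiodic one with matrix $M$.
\end{maintheorem}

For two positive diagonal matrices, the condition says that corresponding diagonal entries are multiplicatively dependent. In general it cannot be read from the eigenvalues. For $L=\diag(2,4)$ it holds with $M=\diag(2,8)$ and fails with $M=\left(\begin{smallmatrix}2&1\\0&8\end{smallmatrix}\right)$.

Earlier Cobham theorems in higher dimension cover scalar matrices \cite{BHMV,Du}, self-similar tilings \cite{CD} and Gaussian integers \cite{BFY}. The closest work is recent. F.~Chiera and T.~Safer \cite{CS} treat commuting matrices that generate a field of degree $d$. In that setting they also show that a factor map constrains the primes dividing the expansions. L.~Burnett \cite{Bur} treats commuting diagonalizable matrices, each having eigenvalues of constant modulus. These two papers concern arbitrary automatic configurations, so their theorems are not contained in ours. Theorem~\ref{thmC} is restricted to minimal subshifts, but assumes nothing about the matrices.

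Our strategy is to replace $Y$ by a Toeplitz configuration, regard it as a function on an odometer, and study the directions in which it is locally periodic. Several ingredients have antecedents. The use of logic follows \cite{Fa,DL}. The Toeplitz configuration is a matrix-independent version of the synchronizing part of a substitution \cite{LM,BKY}, and Lemma~\ref{lem:height} adapts Dekking's height \cite{De}. Densities of disagreement were used for automatic systems in \cite{FG,GK}. A comparison of two affine symmetries, as in Section~\ref{sec:rigid}, also appears in \cite{CS}.

The article is organized as follows. Section~\ref{sec:def} contains the background, and Section~\ref{sec:same} treats a single matrix. Section~\ref{sec:toeplitz} gives the reduction to Toeplitz configurations. In Section~\ref{sec:cobham} we construct the splitting and separate its blocks, and in Section~\ref{sec:rigid} we treat one block. The main theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:future} discusses what remains open.

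\section{Definitions and basic properties}\label{sec:def}

\subsection{Symbolic dynamics}
A \emph{configuration} is a map $x$ from $\Z^d$ to a finite alphabet. The shift acts by $(S^ux)(v)=x(u+v)$, and $X_x$ is the orbit closure of $x$. Factor maps between subshifts are sliding block codes. The \emph{period space} $V(x)\subseteq\Q^d$ is the span of the periods of $x$, and $x$ is \emph{aperiodic} if $V(x)=0$. All points of a minimal subshift have the same periods.

A \emph{lattice} is a subgroup of $\Z^d$ of finite index, and a \emph{coset} is a coset of a lattice. We write $x(C)$ for the set of letters of $x$ on $C$. The configuration $x$ is \emph{Toeplitz} if every $u\in\Z^d$ lies in a coset on which $x$ is constant. In that case $X_x$ is minimal.

For a finite set $W\subset\Z^d$, put $x^{[W]}(u)=(x(u+w))_{w\in W}$. For a homomorphism $\pi:\Z^{d'}\to\Z^d$ with finite cokernel, put $x^\pi(u)=(x(c+\pi u))_c$, where $c$ runs over fixed representatives of the cokernel. When $\pi$ is multiplication by an integer $h\geq1$, we write $x^{(h)}$.

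Let $X$ be minimal and $\Lambda$ a lattice. Then $X$ is a finite disjoint union of clopen $\Lambda$-minimal sets, the \emph{$\Lambda$-components}, which the shift permutes transitively. Given $x,x'\in X$, write $x'=\lim S^{u_k}x$, where $u_k$ converges to some $\tau$ in the profinite completion of $\Z^d$. The set $x(u+\Lambda)$ depends only on the $\Lambda$-component of $S^ux$. Hence
\begin{equation}\label{eq:tau}
x'(C)=x(C+\tau)\quad\text{for every coset }C,
\end{equation}
where $C+\tau$ means $C+u_k$ for large $k$. The same holds for the images of $x$ and $x'$ under a sliding block code.

\subsection{Expansion matrices and odometers}
An \emph{expansion matrix} is an integer matrix $L$ whose eigenvalues all have modulus greater than $1$. Fix a norm for which $L^{-1}$ is a contraction, and a set $F\ni0$ of representatives of $\Z^d/L\Z^d$. Put $F_n=F+LF+\dots+L^{n-1}F$. The sets $L^{-n}F_n$ are uniformly bounded. If $P_0$ is the set of integer points of a large enough ball, then $P_0\subseteq F+LP_0$, and the sets $P_n=F_n+L^nP_0$ increase to $\Z^d$.

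The \emph{odometer} $G_L=\varprojlim\Z^d/L^n\Z^d$ is a compact group containing $\Z^d$, with Haar measure $\mu$. Each $z\in G_L$ has a unique expansion $\sum_{i\geq 0}L^if_i$ with digits in $F$. We write $z+L^n\Z^d$ for $(z+L^nG_L)\cap\Z^d$.

We use the Artin--Rees lemma \cite[Chapter 10]{AM} in the following form. If $\Gamma'\subseteq\Gamma$ are finitely generated $\Z[L]$-modules, there is $e$ such that
\begin{equation}\label{eq:AR}
\Gamma'\cap L^{n+e}\Gamma\subseteq L^n\Gamma'\quad\text{for all }n\geq0,
\end{equation}
and $L$-adic completion is exact on such modules. For an $L$-invariant subspace $V\subseteq\Q^d$, let $\overline V$ be the closure of $V\cap\Z^d$ in $G_L$. By exactness, $G_L/\overline V$ is the odometer of the expansion matrix induced on $\Z^d/(V\cap\Z^d)$. It is torsion-free, and $L$ acts on it injectively. A point $z\in G_L$ is \emph{rational} if $qz\in\Z^d$ for some $q\geq1$. We then identify it with a vector of $\Q^d$, and $z\in\overline V$ if and only if $z\in V$. Points with an eventually periodic expansion are rational.

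A pair $(L,M)$ is \emph{neat} if the eigenvalues of $L$ and $M$ together generate a torsion-free multiplicative group. Every pair has a computable neat power: take as exponent the number of roots of unity in the splitting field. Neatness passes to $(L^a,M^b)$ and to invariant subspaces and quotients. For a neat pair and any $k\geq1$, the matrices $L\oplus M$ and $L^k\oplus M^k$ have minimal polynomials of the same degree. Therefore
\begin{equation}\label{eq:neat}
L\oplus M\in\Q[L^k\oplus M^k].
\end{equation}
In particular, a subspace invariant under a power of $L$ is invariant under $L$, and likewise for $M$.

\subsection{Automatic configurations and constant-shape substitutions}
Put $x_{n,f}(u)=x(f+L^nu)$. For $f\in F_n$ we call $x_{n,f}$ a \emph{state} of $x$ of level $n$. The configuration $x$ is \emph{$L$-automatic} if its set $\K(x)$ of states is finite, and we then also call $X_x$ $L$-automatic. In that case each set
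\[
\K_R(x)=\{x_{n,f}: n\geq0,\ \|L^{-n}f\|\leq R\}
\]
is finite, since it consists of translates of states by bounded vectors. So the definition does not depend on $F$.

An automatic configuration is given by its \emph{automaton}: the states, the transitions $\psi\mapsto\psi_{1,f}$, and the restrictions of the states to $P_0$. If the values of $x$ are computable and a bound $K$ on $|\K(x)|$ is known, then the automaton is computable. Indeed, agreement on $P_{n+1}$ is determined by agreement of the level-one states on $P_n$. These equivalence relations therefore stabilize by $n=K$, and two states that agree on $P_K$ are equal. All finiteness proofs below give computable bounds, and so they are effective.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item Configurations with $V(x)=\Q^d$ are $L$-automatic. Tuples of $L$-automatic configurations, and their images under sliding block codes, are $L$-automatic. Being $L$-automatic is equivalent to being $L^k$-automatic.
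\item Let $\pi:\Z^{d'}\to\Z^d$ satisfy $\pi L'=L\pi$, where $L'$ is an expansion matrix. If $x$ is $L$-automatic, then $u\mapsto x(c+\pi u)$ is $L'$-automatic for each $c$. If $\pi$ has finite cokernel, then $x$ is $L$-automatic if and only if $x^\pi$ is $L'$-automatic.
\item If $x$ is $L$-automatic, then $V(x)$ is invariant under a power of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $N\Z^d$ consists of periods of $x$, it consists of periods of every state. The second assertion follows from the finiteness of the sets $\K_R$. Every $L$-state is an $L$-state of level less than $k$ of some $L^k$-state.

(2) The states of $x(c+\pi\,\cdot)$ are the maps $x_{n,c+\pi f}\circ\pi$, and $L^{-n}(c+\pi f)$ is bounded. Conversely, for $f\in F_n$ and a representative $c$, write $f+L^nc=c'+\pi f'$ with $c'$ a representative. Adding an element of $L'^n\ker\pi$ to $f'$, we can make $L'^{-n}f'$ uniformly bounded. Then $x_{n,f}(c+\pi u)=x(c'+\pi(f'+L'^nu))$, which leaves finitely many possibilities for $x_{n,f}$.

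(3) For every $n$ we have
\begin{equation}\label{eq:per}
V(x)=L^n\bigcap_{f\in F_n}V(x_{n,f}),
\end{equation}
and two different levels have the same set of states.
\end{proof}

A \emph{constant-shape substitution} is a map $\zeta:\A\to\A^F$, acting by $\zeta(x)(f+Lu)=\zeta(x(u))_f$. As in \cite{Ca,CL}, we require the supports $F_n$ to be F{\o}lner, so they contain arbitrarily large balls. The subshift $X_\zeta$ consists of the configurations whose patterns all occur in some $\zeta^n(a)$. It is minimal if $\zeta$ is \emph{primitive}, that is, if for some $n$ every letter occurs in every $\zeta^n(a)$ \cite{Ca}.

In that case $X_\zeta$ is effectively $L$-automatic. Let $B$ be a large discrete ball centered at $0$. By primitivity we can find $n$, $f$ and $a$ with $f+B\subseteq F_n$ and $\zeta^n(a)_f=a$. The substitution $S^f\zeta^n$ has support $F_n-f$. Repeated division by $L^n$ with these digits brings every vector into $B$, and then to $0$. Here the required size of $B$ is independent of $n$ and $f$, because $L^{-n}(F_n-f)$ is uniformly bounded. So the iterates of $a$ converge to a fixed point in $X_\zeta$, which has at most $|\A|^{|\A|}$ states for $L^n$ and these digits.

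\subsection{Definable relations}
Code $z\in G_L$ by its expansion, and $n\in\N$ by the word $0^n10^\omega$. A relation between such variables is \emph{definable} if its set of codes is accepted by a B\"uchi automaton. By B\"uchi's theorem \cite{Bu}, definable relations are effectively closed under Boolean operations and quantifiers, and the resulting sentences are decidable. Moreover, a nonempty definable subset of $G_L$ contains a computable point with eventually periodic expansion. In particular, \emph{rational points are dense in every definable subset of $G_L$}.

The following relations are definable:
\begin{itemize}
\item addition in $G_L$, since carries are bounded; order and successor in $\N$; equality with a given eventually periodic point;
\item $z\in L^nG_L$ and $z\in P_n$, and hence $z\in\Z^d$;
\item for an automatic $x$, the state reached after the first $n$ digits of $z$, and hence $x(u)=a$;
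\item $z\in\overline V$ for an invariant subspace $V$, since $1_{V\cap\Z^d}$ is automatic by Lemma~\ref{lem:closure}(2).
\end{itemize}
Conversely, if the relations $x(u)=a$ are definable, then $x$ is effectively automatic, because a language accepted by a B\"uchi automaton has finitely many left quotients.

\section{Subshifts sharing the expansion matrix}\label{sec:same}

For a single matrix, the existence of a factor map can be written as one sentence. The point is to approximate the image of the generating configuration by translates.

\begin{theorem}\label{thm:same}
Let $x,y$ be $L$-automatic. It is decidable whether $X_x$ factors onto $X_y$, and whether they are isomorphic.
\end{theorem}

\begin{proof}
Consider the following sentence. There is $n$ such that, for every $m$, there are $m'\geq m$ and $w\in\Z^d$ with these properties:
\begin{enumerate}
\item[(a)] for all $u,v\in P_{m'}$, if $x^{[P_n]}(u)=x^{[P_n]}(v)$, then $y(u+w)=y(v+w)$;
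\item[(b)] for all $v$, there is $u$ with $u+P_m\subseteq P_{m'}$ and $y^{[P_m]}(u+w)=y^{[P_m]}(v)$.
\end{enumerate}
Suppose that $\phi$ is a factor map, given by a block map on $P_n$. Then $\phi(x)$ has dense orbit in $X_y$. Given $m$, choose $m'\geq m$ so that every $P_m$-pattern of $y$ occurs in $\phi(x)|_{P_{m'}}$. Choose $w$ so that $S^wy=\phi(x)$ on $P_{m'}+P_n$. Then (a) and (b) hold.

Conversely, (a) says that $S^wy$ agrees on $P_{m'}$ with the image of $x$ under a block map on $P_n$. There are finitely many such maps, so one sliding block code $\phi$ works for infinitely many $m$. Then $\phi(x)\in X_y$, and by (b) it contains every pattern of $y$. Thus $\phi(X_x)=X_y$.

For isomorphism, add the following property:
\begin{enumerate}
\item[(c)] for all $u,v\in P_{m'}$, if $y^{[P_n]}(u+w)=y^{[P_n]}(v+w)$, then $x(u)=x(v)$.
\end{enumerate}
It holds for the choices above if $\phi$ is invertible and $n$ is large. Conversely, in the limit it provides a sliding block code sending $\phi(x)$ to $x$, so $\phi$ is injective. Both sentences are decidable.
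\end{proof}

The next result answers \cite[Question 7.1]{CL}.

\begin{proposition}\label{prop:aper}
The period space of an automatic configuration is computable. In particular, it is decidable whether a primitive constant-shape substitution is aperiodic.
\end{proposition}

\begin{proof}
Passing to a power of $L$, we may assume that $V(x)$ is $L$-invariant, by \eqref{eq:neat}. Start with $V=0$. The existence of a period outside $V$ is decidable. If there is one, find it and replace $V$ by the invariant subspace generated by $V$ and this period. The process ends with $V=V(x)$.
\end{proof}

\section{Reduction to Toeplitz configurations}\label{sec:toeplitz}

We attach to a minimal automatic subshift a Toeplitz configuration whose definition does not mention the matrix. A minimal subshift has \emph{trivial height} for $L$ if, for every lattice $\Lambda$, some $L^n\Z^d$ preserves each $\Lambda$-component. For this $n$, every point $x$ of the subshift satisfies $x^{[W]}(u+L^n\Z^d)\subseteq x^{[W]}(u+\Lambda)$ for all $u$ and $W$.

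\begin{lemma}\label{lem:height}
Let $x$ be $L$-automatic with $X_x$ minimal. One can compute $K$ with the following properties.
\begin{enumerate}
\item For every $n$ and every coset $C$ of $L^n\Z^d$, we have $|x^{[P_n]}(C)|\leq K$.
\item If $K!$ divides $h$ and $x'\in X_x$, then the orbit closure of $x'^{(h)}$ has trivial height.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $R$ bounding all the sets $L^{-n}(F_n+P_n)$. Put $\mathbf x(u)=(\psi(u))_{\psi\in\K_R(x)}$, and let $K$ bound the number of values of $\mathbf x$. For $f\in F_n$, the pattern $x^{[P_n]}(f+L^nu)$ is determined by $n$, $f$ and $\mathbf x(u)$. This proves (1).

Let $\Lambda$ be a lattice. For large $n$, the $h\Lambda$-component of a point is determined by its restriction to $P_n$. Two of the vectors $0,e_i,\dots,Ke_i$ have the same image under $\mathbf x$. So, for some $1\leq j\leq K$, the vector $jL^ne_i$ preserves one component, and hence all of them. Therefore $hL^n\Z^d$ preserves every $h\Lambda$-component of $X_x$, which gives (2).
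\end{proof}

For a configuration $x$ and a finite set $W$, define
\[
\widetilde x_W(u)=\bigcap_{\Lambda}x^{[W]}(u+\Lambda),
\]
where $\Lambda$ runs over all lattices. This is a set of patterns containing $x^{[W]}(u)$. For every coset $C$ we have $x^{[W]}(C)=\bigcup_{u\in C}\widetilde x_W(u)$. Consequently,
\begin{equation}\label{eq:stable}
\widetilde x_W\equiv\mathcal Q\text{ on }C\iff x^{[W]}(C')=\mathcal Q\text{ for every coset }C'\subseteq C.
\end{equation}
We call $x$ \emph{generic} if every $\widetilde x_W$ is Toeplitz.

\begin{lemma}\label{lem:generic}
In a minimal $L$-automatic subshift one can compute a generic $L$-automatic point $x$ such that every $\widetilde x_W$ is effectively $L$-automatic.
\end{lemma}

\begin{proof}
Let $x_0$ be an automatic point. Every point in the orbit closure of $x_0^{(h)}$ has the form $x^{(h)}$ with $x\in X_{x_0}$, and the required properties pass from $x^{(h)}$ to $x$. By Lemma~\ref{lem:height}, we may thus assume trivial height.

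Call $z\in G_L$ \emph{regular} if for every $n$ there is $m$ such that $x_0^{[P_n]}(z'+L^{m'}\Z^d)$ is the same for all $m'\geq m$ and $z'\in z+L^mG_L$. For fixed $n$ this condition is open. It is also dense, as one sees by passing to a subcoset carrying the fewest patterns. So regular points exist by Baire's theorem. They form a definable set, invariant under $\Z^d$, and we can compute a regular $z$ with eventually periodic expansion.

Consider the limits of sequences $S^{u_k}x_0$ with $u_k\to z$ in $G_L$. By Lemma~\ref{lem:height}(1) there are at most $K$ of them, so they are distinguished by their restrictions to some $P_n$. Let $x$ be one of them and let $p=x|_{P_n}$. By compactness, $x(u)=a$ if and only if
\[
\forall m\ \exists v\in z+L^m\Z^d:\quad x_0^{[P_n]}(v)=p\ \text{ and }\ x_0(v+u)=a.
\]
So $x$ is automatic. We find suitable $n$ and $p$ by testing whether this formula defines a configuration.

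By trivial height, $\widetilde x_W(u)=\bigcap_mx^{[W]}(u+L^m\Z^d)$, which is definable. By \eqref{eq:tau}, the $m$-th term is $x_0^{[W]}(u+z+L^m\Z^d)$. Since $u+z$ is regular, $\widetilde x_W$ is constant on $u+L^m\Z^d$ for large $m$.
\end{proof}

Given $L$ and $M$, we say that an $M$-automatic Toeplitz configuration $\eta$ is \emph{shared} if $X_\eta$ contains an $L$-automatic Toeplitz configuration $\xi$. We call $\xi$ a \emph{partner} of $\eta$.

\begin{proposition}\label{prop:companion}
Let $Y$ be a minimal $M$-automatic subshift. One can compute an $M$-automatic point $y\in Y$ and an $M$-automatic Toeplitz configuration $\eta$ with the following properties, for every expansion matrix $L$.
\begin{enumerate}
\item We have $V(\eta)\subseteq V(y)$.
\item If $\eta$ is $L$-automatic, then $y$ is effectively $L$-automatic.
\item If $Y$ is $L$-automatic, then $\eta$ is shared.
\end{enumerate}
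\end{proposition}

\begin{proof}
Let $y$ be given by Lemma~\ref{lem:generic}. By Lemma~\ref{lem:height}(1), the numbers $|\widetilde y_W(u)|$ are bounded. Let their maximum $c$ be attained at $(W_0,u_0)$. It is then attained for all $u$ in a coset $u_0+\Lambda$. If $W$ contains the sum of $W_0$ and a set of representatives of $\Z^d/\Lambda$, then $|\widetilde y_W(u)|=c$ for every $u$.

Take such a $W\ni0$, and put $W'=W\cup\bigcup_i(e_i+W)$, $\eta=\widetilde y_{W'}$ and $y'=y^{[W]}$. The restriction maps from $\eta(u)$ onto $\widetilde y_W(u)$ and onto $\widetilde y_W(u+e_i)$ are then bijections. This property can be checked on the letters of $\eta$, so we can find a window $W$ that has it by search. It gives injective partial maps $\theta_{i,\mathcal Q}$ of the alphabet of $y'$ such that
\begin{equation}\label{eq:rule}
y'(u+e_i)=\theta_{i,\eta(u)}(y'(u))\quad\text{for all }u,i.
\end{equation}

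(1) Let $t$ be a period of $\eta$. All the configurations $S^{jt}y'$ satisfy \eqref{eq:rule}. Two of them agree at the origin, so they agree everywhere.

(2) Take $f\in F_n$ for the matrix $L$. Join $f$ to $f+L^ne_i$ by a path of unit steps staying within bounded distance of the segment. The points $p$ of this path satisfy $\|L^{-n}p\|\leq R$ for a constant $R$. So the values of $\eta$ along the path translated by $L^nu$ are determined by $\boldsymbol\eta(u)=(\psi(u))_{\psi\in\K_R(\eta)}$. Composing \eqref{eq:rule} along the path, we see that $y'_{n,f}(u+e_i)$ is the image of $y'_{n,f}(u)$ under an injective partial map that depends only on $n$, $f$, $i$ and $\boldsymbol\eta(u)$. Thus $y'_{n,f}$ is determined by its value at $0$ and by a table of partial maps indexed by $i$ and the letters of $\boldsymbol\eta$. The number of such data is finite and computable.

(3) Lemma~\ref{lem:generic} gives a generic $L$-automatic point $x=\lim S^{u_k}y$, with $u_k\to\tau$. Put $\xi=\widetilde x_{W'}$. By \eqref{eq:tau} and \eqref{eq:stable}, if $\xi$ is constant on $C$, then $\eta$ takes the same constant value on $C+\tau$. Hence $\xi=\lim S^{u_k}\eta$.
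\end{proof}

\section{A Cobham theorem for arbitrary expansion matrices}\label{sec:cobham}

In this section and the next, $(L,M)$ is neat. By Lemma~\ref{lem:closure}(3) and \eqref{eq:per}, the period space of an automatic configuration is then invariant, and it is the intersection of the period spaces of its states of any given level. We regard letters as integers when convenient.

\subsection{Toeplitz configurations as functions on the odometer}
For a configuration $x$ and $z\in G_L$, put $\hat x(z)=a$ if $x\equiv a$ on some $z+L^n\Z^d$, and $\hat x(z)=\bot$ otherwise. Then $\hat x(f+L^nz)=\widehat{x_{n,f}}(z)$. We call $x$ \emph{$L$-Toeplitz} if it is $L$-automatic and $\hat x=x$ on $\Z^d$. By Lemma~\ref{lem:height}, if $x$ is $L$-automatic and Toeplitz, then $x^{(h)}$ is $L$-Toeplitz for every multiple $h$ of a computable integer.

Each state $\psi$ of an $L$-Toeplitz configuration is $L$-Toeplitz, and so has a constant state. Since there are finitely many states, there is a sequence $\epsilon_n\to0$ such that, for every $\psi$, the proportion of $f\in F_n$ with $\psi_{n,f}$ nonconstant is at most $\epsilon_n$. In particular, $\hat\psi\neq\bot$ almost everywhere.

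Let $\dens(\psi)$ be the density of $\{u:\psi(u)\neq0\}$. This set lies between two periodic sets whose densities differ by at most $\epsilon_n$. So the density exists, and it is the same for all points of $X_\psi$. It is also the average of $\dens(\psi_{n,f})$ over $f\in F_n$. We write $\partial_s\psi=S^s\psi-\psi$ and
\[
\Delta_\psi(s)=\mu\{z:\hat\psi(z+s)\neq\hat\psi(z)\},\qquad s\in G_L.
\]
Then $\Delta_\psi(s)=\dens(\partial_s\psi)$ for $s\in\Z^d$, and $\Delta_\psi\leq\epsilon_n$ on $L^nG_L$.

\begin{lemma}\label{lem:sep}
Let $\psi$ be $L$-Toeplitz. For each $j$, the function $\Delta_\psi$ is bounded below by a positive constant outside $\overline{V(\psi)}+L^jG_L$.
\end{lemma}

\begin{proof}
The function $\Delta_\psi$ is subadditive and even, and it tends to $0$ at $0$, so it is continuous. If $\hat\psi=a$ almost everywhere on an open set, then $\psi=a$ at its integer points, and so $\hat\psi=a$ on the whole set. Hence the zeros of $\Delta_\psi$ are exactly the periods of $\hat\psi$. These form a definable set, in which rational points are dense. A rational period has a nonzero multiple that is a period of $\psi$, so it lies in $\overline{V(\psi)}$. Thus all zeros lie in $\overline{V(\psi)}$, and we conclude by compactness.
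\end{proof}

We record three operations on shared configurations. They follow from Lemma~\ref{lem:closure}.
\begin{enumerate}
\item[(S1)] Let $\xi=\lim S^{u_k}\eta$ be a partner of $\eta$, with $u_k\to\tau$. Then $V(\xi)=V(\eta)$ is invariant under both matrices. Applying one sliding block code to $\eta$ and $\xi$ gives another shared configuration and a partner. For a coset $C$, the configuration $\eta1_{C+\tau}$ is shared, with partner $\xi1_C$.
\item[(S2)] If $\pi$ has finite cokernel and intertwines $(L',M')$ with $(L,M)$, then $\eta$ is shared if and only if $\eta^\pi$ is shared. For the direct implication, translate the partner so that the $u_k$ lie in the image of $\pi$. In particular, passing to $\eta^{(h)}$, we may assume that $\eta$ is $M$-Toeplitz and that its partner is $L$-Toeplitz.
\item[(S3)] Suppose that $V=V(\eta)\neq\Q^d$ is invariant under both matrices, and that $h(V\cap\Z^d)$ consists of periods of $\eta$. Then $\eta^{(h)}$ comes from an aperiodic configuration $\eta'$ on $\Z^d/(V\cap\Z^d)$. It is shared (respectively, $L$-automatic) if and only if $\eta$ is.
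\end{enumerate}

\subsection{Existence of a splitting}
Commensurability with ratio $b/a$ passes to invariant subspaces, quotients and direct sums. It forces $|\det L|^a=|\det M|^b$, so the ratio is unique. By \eqref{eq:AR}, applied to $N\Z^d\subseteq\Z^d$, it is equivalent to the existence of $e$ such that
\begin{equation}\label{eq:comm}
L^{an+e}\Z^d\subseteq M^{bn}\Z^d\quad\text{and}\quad M^{bn+e}\Z^d\subseteq L^{an}\Z^d\quad\text{for all }n.
\end{equation}

\begin{lemma}\label{lem:split}
If $(L,M)$ has a splitting, then so does its restriction to any subspace invariant under both matrices. One can decide whether a splitting exists, and compute it.
\end{lemma}

\begin{proof}
Regard the blocks as modules over the algebra generated by $L$ and $M$. Blocks with distinct ratios have no composition factor in common. So every submodule is the sum of its intersections with the blocks.

The determinants of $L$ and $M$ on a block divide $\det L$ and $\det M$, which leaves a finite computable set of possible ratios $b/a$. For each of them, let $E_{a,b}$ be the space of vectors $u$ for which both $M^{-bn}L^{an}u$ and $L^{-an}M^{bn}u$ have bounded denominators. By Fatou's lemma \cite[Chapter 7]{BR}, a rational linear recurrent sequence has bounded denominators if and only if its monic minimal polynomial has integer coefficients. Hence $E_{a,b}$ is computable by linear algebra.

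If a splitting exists, then $E_{a,b}$ is its block of ratio $b/a$, or zero if there is no such block. Indeed, let $u\in E_{a,b}$ lie in a block of smaller ratio, whose integer points form the group $\Gamma$. There is $N\geq1$ such that $NL^{an}u\in M^{bn}\Gamma\subseteq L^{an+j}\Gamma$ for every $j$ and all large $n$. So $Nu\in\bigcap_jL^j\Gamma=0$. Larger ratios are symmetric. It thus suffices to test whether the spaces $E_{a,b}$ are invariant and decompose $\Q^d$.
\end{proof}

\begin{proposition}\label{prop:cobham}
If there is an aperiodic shared configuration, then $(L,M)$ has a splitting.
\end{proposition}

The proof uses induction on the dimension. When the induction does not apply, we recover both families of lattices $L^n\Z^d$ and $M^m\Z^d$ from the densities of second differences, which do not depend on the matrix.

\begin{proof}
Let $U$ be the intersection of all nonzero period spaces of shared configurations. It is invariant under $L$ and $M$. For each of these spaces $V$, the quotient $\Q^d/V$ has a splitting, by (S3) and induction on $d$. If $U=0$, then $\Q^d$ embeds in a finite sum of such quotients, and Lemma~\ref{lem:split} applies. We now assume $U\neq0$ and prove that $L$ and $M$ are commensurate.

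Let $\eta$ be aperiodic, shared and $M$-Toeplitz, with an $L$-Toeplitz partner $\xi$. States of $\xi$ refer to $L$, and states of $\eta$ refer to $M$. We use one sequence $(\epsilon_n)$ for both.

\begin{claim}\label{cl:1}
Every state $\psi$ of $\xi$ or $\eta$ is either aperiodic or satisfies $V(\psi)\supseteq U$. If $\psi$ is aperiodic and $0\neq t\in U\cap\Z^d$, then $\partial_t\psi$ is aperiodic.
\end{claim}

By symmetry, let $\psi=\xi_{n,f}$, and put $C=f+L^n\Z^d$. The period spaces of $\psi$ and $\partial_t\psi$ are those of $\xi1_C$ and $\partial_{L^nt}(\xi1_C)$. By (S1), each of them is zero or contains $U$. If $V(\partial_t\psi)\supseteq U$, then $\partial_{jt}\partial_t\psi=0$ for some $j\geq1$, and so $\partial_{jt}^2\psi=0$. Since $\psi$ is bounded, this gives $\partial_{jt}\psi=0$. The claim follows.

Let $w_L(n)$ be the proportion of $f\in F_n$ for which $\xi_{n,f}$ is aperiodic, and define $w_M(m)$ similarly for $\eta$. By Claim~\ref{cl:1} and \eqref{eq:per}, a state is aperiodic if and only if one of its level-one states is. Hence $w_L$ is positive and nonincreasing, and
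\begin{equation}\label{eq:w}
|\det L|^{-k}\,w_L(n)\leq w_L(n+k)\leq\epsilon_k\,w_L(n).
\end{equation}
The same holds for $w_M$.

Choose $q\geq1$ such that $\Theta=q(U\cap\Z^d)$ consists of periods of all the states that are not aperiodic. For $0\neq t\in\Theta$, let $n(t)$ and $m(t)$ be the largest integers with $t\in L^{n(t)}\Theta$ and $t\in M^{m(t)}\Theta$. The density of $\partial_t\xi$ is the average of $\Delta_\psi(t')$ over the states $\psi$ of level $n(t)$, where $t'=L^{-n(t)}t\in\Theta\setminus L\Theta$. Only aperiodic states contribute. By \eqref{eq:AR}, $t'$ lies outside a fixed lattice $L^j\Z^d$. So Lemma~\ref{lem:sep} bounds each contribution from below. The same argument applies to $\eta$, and therefore
\begin{equation}\label{eq:first}
w_L(n(t))\asymp\dens(\partial_t\xi)=\dens(\partial_t\eta)\asymp w_M(m(t)),
\end{equation}
with constants independent of $t$.

\begin{claim}\label{cl:2}
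There is $j$ such that, for every $n$ and every subgroup $\Lambda\subseteq\Z^d$, the inclusion $\Lambda\cap L^n\Z^d\subseteq L^{n+j}\Z^d$ implies $\Lambda\subseteq L^n\Z^d$.
\end{claim}

Put $D=|\det L|$, and let $j$ be given by \eqref{eq:AR} for $D\Z^d\subseteq\Z^d$. If $\Lambda\not\subseteq L^n\Z^d$, then some $s\in\Lambda$ has prime order $p$ modulo $L^n\Z^d$, and $p$ divides $D$. Thus $Ds\in\Lambda\cap L^n\Z^d\subseteq L^{n+j}\Z^d$. This gives $s\in L^n\Z^d$, a contradiction.

Fix $t_0\in\Theta\setminus L\Theta$. For $n\geq0$, put $t=L^nt_0$ and $m_n=m(t)$, so that $w_L(n)\asymp w_M(m_n)$ by \eqref{eq:first}. Apply Lemma~\ref{lem:sep} to $\partial_{t_0}\psi$ for each aperiodic state $\psi$ of $\xi$. By Claim~\ref{cl:1}, we obtain $c>0$ such that
\[
\dens(\partial_s\partial_t\xi)\geq c\,w_L(n)\qquad\text{for }s\in L^n\Z^d\setminus L^{n+j}\Z^d.
\]
On the other hand, averaging over the states of $\eta$ of level $m_n$ gives
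\[
\dens(\partial_s\partial_t\eta)\leq2\epsilon_r\,w_M(m_n)\qquad\text{for }s\in M^{m_n+r}\Z^d.
\]
The two densities are equal. So, for some $r$ independent of $n$, no $s$ lies in both sets. By Claim~\ref{cl:2}, $M^{m_n+r}\Z^d\subseteq L^n\Z^d$. Together with \eqref{eq:w}, this gives $c'>0$ such that
\[
w_M(m)<c'w_L(n)\implies M^m\Z^d\subseteq L^n\Z^d.
\]
The same statement holds with $L$ and $M$ exchanged. Using \eqref{eq:w} again and enlarging $r$, we get
\[
M^{m_n+r}\Z^d\subseteq L^n\Z^d\quad\text{and}\quad L^{n+r}\Z^d\subseteq M^{m_n}\Z^d\qquad\text{for all }n.
\]
In particular $m_n\to\infty$. Comparing the $p$-adic valuations of the indices, for a prime $p$ dividing $\det M$, we find $m_n=\rho n+O(1)$ with $\rho$ a positive rational. Thus $L$ and $M$ are commensurate with ratio $\rho$.
\end{proof}

\subsection{Separation of the blocks}
We now show that blocks with different ratios do not interact. For a configuration $\eta$ on $\Z^{d_1}\times\Z^{d_2}$, we call the maps $\eta(\cdot,v)$ its \emph{slices}.

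\begin{proposition}\label{prop:product}
Let $L=L_1\oplus L_2$ and $M=M_1\oplus M_2$ act on $\Z^{d_1}\times\Z^{d_2}$. Suppose that $(L_1,M_1)$ is commensurate with ratio $\rho$, and that $(L_2,M_2)$ is a direct sum of commensurate pairs with smaller ratios. Let $\eta$ be $M$-automatic and Toeplitz.
\begin{enumerate}
\item If $\eta$ is shared, then it has finitely many distinct slices.
\item It is decidable whether $\eta$ has finitely many distinct slices. If it does, one can compute $M_i$-automatic Toeplitz configurations $\eta_i$ and a map $\Psi$ with $\eta(u,v)=\Psi(\eta_1(u),\eta_2(v))$. If $\eta$ is shared, then so are $\eta_1$ and $\eta_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use product digit sets.

(1) By (S2), we may assume that the partner $\xi$ is $L$-Toeplitz. Let $\psi$ be a state of $\xi$ that occurs at infinitely many levels, and suppose that the slices of $\psi$ at $v_1,\dots,v_k$ are distinct. For $a\neq b$, choose $u_{ab}=u_{ba}$ with $\psi(u_{ab},v_a)\neq\psi(u_{ab},v_b)$. Choose $j$ such that $\psi$ is constant on every $(u_{ab},v_a)+L^j\Z^d$. Write $\psi=\xi_{n,f}$ and $m=\lfloor\rho n\rfloor$, with $n$ so large that $M_2^m\Z^{d_2}\subseteq L_2^{n+j}\Z^{d_2}$.

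By \eqref{eq:tau}, there are cosets $I_{ab}$ of $L_1^{n+j}\Z^{d_1}$ and cosets $J_a$ of $L_2^{n+j}\Z^{d_2}$ such that $\eta$ takes different constant values on $I_{ab}\times J_a$ and $I_{ab}\times J_b$. All the $I_{ab}$ lie in one coset $I$ of $L_1^n\Z^{d_1}$. Each $J_a$ contains a point $v'_a$ of the level-$m$ digit set of $M_2$. The $k$ slices $\eta(\cdot,v'_a)$ are distinct on $I$.

By commensurability, $I$ is covered by at most $N$ cosets $f_1+M_1^m\Z^{d_1}$, with $f_1$ in the level-$m$ digit set of $M_1$ and $N$ independent of $n$. On such a coset, the slice at $v'_a$ is $u\mapsto\eta_{m,(f_1,v'_a)}(u,0)$, which is one of at most $|\K(\eta)|$ functions. Hence $k\leq|\K(\eta)|^N$.

At a large enough level, every state of $\xi$ occurs at infinitely many levels. So $\xi$ has finitely many slices. The same holds for $\eta\in X_\xi$, because distinct slices are witnessed by a finite pattern.

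(2) Finiteness says that, for some $n$, every slice equals a slice taken at a point of $P_n$. This is decidable. Let $v_1,\dots,v_k$ represent the slices, and put $\eta_1(u)=(\eta(u,v_a))_a$. The map $\eta(u,\cdot)$ is determined by $\eta_1(u)$. So there are finitely many such maps, represented by points $u_b$, and we put $\eta_2(v)=(\eta(u_b,v))_b$. These configurations are Toeplitz and automatic, and $\eta(u,v)$ is a function $\Psi$ of $\eta_1(u)$ and $\eta_2(v)$.

A partner of $\eta$ has the form $\xi=\Psi(\xi_1,\xi_2)$ with $\xi_i\in X_{\eta_i}$. By minimality, there are $v'_a$ with $\xi_2(v'_a)=\eta_2(v_a)$. Then $\xi_1(u)=(\xi(u,v'_a))_a$, so $\xi_1$ is Toeplitz and $L_1$-automatic. The argument for $\xi_2$ is the same.
\end{proof}

\section{Rigidity for commensurate expansion matrices}\label{sec:rigid}

Let $(L,M)$ be neat and commensurate. Replacing it by $(L^a,M^b)$, we assume that the ratio is $1$. Put $g_n=M^{-n}L^n$, and let $N$ be a common denominator of all the $g_n^{\pm1}$. By \eqref{eq:comm}, the two odometers coincide. We denote this group by $G$, and fix $e$ with $L^{n+e}G\subseteq M^nG$ and $M^{n+e}G\subseteq L^nG$ for all $n$.

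Let $\eta$ be $M$-Toeplitz. Unless stated otherwise, states and digits refer to $M$. Let $\V$ be the finite set of period spaces of the states of $\eta$. For $z\in G$, let $V_n(z)$ be the period space of the state reached after $n$ digits of $z$. These spaces increase with $n$, and so stabilize at the \emph{local period space} $V(z)\in\V$. We have
\begin{equation}\label{eq:local}
V_n(z)=\bigcap\{V(z'): z'\in z+M^nG\}.
\end{equation}
Indeed, by \eqref{eq:per}, a vector outside $V_n(z)$ stays outside the period spaces along some infinite path of states.

For $V\in\V$, define the closed definable set
\[
D_V=\{z\in G: V(z)\subseteq V\}.
\]
If $V$ is also $L$-invariant, put
\[
H_V=\{u\in\Q^d:(L^n-M^n)u\in V\text{ for all }n\geq0\}.
\]
This is a computable subspace containing $V$. It is invariant under both matrices, and $L=M$ on $H_V/V$. Consider the following condition.
\begin{itemize}
\item[$(\star)$] Every $V\in\V$ is $L$-invariant, and there is $\ell$ such that, for all $V\in\V$ and $z,z'\in D_V$, if $z-z'\in M^\ell G$, then $z-z'\in\overline{H_V}$.
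\end{itemize}
Condition $(\star)$ is decidable, and $\ell$ can be found when it holds.

\begin{theorem}\label{thm:rigid}
The following are equivalent:
\begin{enumerate}
\item $X_\eta$ contains an $L$-automatic point;
\item condition $(\star)$ holds;
\item $\eta$ is $L$-automatic.
\end{enumerate}
In that case an automaton for $\eta$ in base $L$ can be computed.
\end{theorem}

Roughly speaking, $L^k$ differs from $M^k$ by a map close to the identity of $G$, and such a map preserves $\hat\eta$ exactly when it moves every point along its local period space. The next two lemmas make this precise.

\begin{lemma}\label{lem:near}
Given $r$, one can compute $n_0$ and $k_0\geq 1$ such that $(g_k-\mathrm{id})M^j\Z^d\subseteq M^{j+r}\Z^d$ whenever $j\geq n_0$ and $k_0$ divides $k$.
\end{lemma}

\begin{proof}
The matrices $g_j$ generate a finitely generated additive group $\Gamma$, which is stable under the map $g\mapsto M^{-1}gL$ sending $g_j$ to $g_{j+1}$. So $(g_j)$ is eventually periodic modulo $N^2(\det M)^r\Gamma$, with a computable preperiod $n_0$ and period $k_0$. Then
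\[
M^{-j}(g_k-\mathrm{id})M^j=(g_{j+k}-g_j)g_j^{-1}
\]
is an integer matrix divisible by $(\det M)^r$, and so it maps $\Z^d$ into $M^r\Z^d$.
\end{proof}

Let $C$ be a coset of $M^nG$. A map $\gamma:C\to C$ is \emph{$r$-small} if $\delta(z)=\gamma(z)-z$ satisfies $\delta(C)\subseteq M^{n+r}G$, and $\delta(z)-\delta(z')\in M^{j+r}G$ whenever $z-z'\in M^jG$.

\begin{lemma}\label{lem:small}
Let $\gamma:C\to C$ be $r$-small.
\begin{enumerate}
\item Suppose that $r$ exceeds a computable constant. If $\delta(z)\in\overline{V(z)}$ for all $z\in C$, then $\hat\eta(\gamma(z))=\hat\eta(z)$ for every $z\in C$ with $\hat\eta(z)\neq\bot$.
\item Suppose that $r$ is large enough. If $\hat\eta\circ\gamma=\hat\eta$ on $C$, then $\delta(z)\in\overline{V(z)}$ for all $z\in C$.
\end{enumerate}
The constants do not depend on $C$, and they also work for every state of $\eta$ in place of $\eta$.
\end{lemma}

\begin{proof}
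For each state $\psi$, the periods of $\hat\psi$ include a closed subgroup of finite index in $\overline{V(\psi)}$, which is then open in $\overline{V(\psi)}$. So there is $r_1$ such that, for all $z$ and $j$,
\begin{equation}\label{eq:r1}
\overline{V_j(z)}\cap M^{j+r_1}G\ \text{ consists of periods of }\hat\eta\text{ on }z+M^jG.
\end{equation}
For $\V'\subseteq\V$ with intersection $V'$, apply \eqref{eq:AR} to the embedding of $\Z^d/(V'\cap\Z^d)$ in $\bigoplus_{V\in\V'}\Z^d/(V\cap\Z^d)$. We obtain $r_2$ such that, for all $\V'$ and $j$,
\begin{equation}\label{eq:r2}
\bigcap_{V\in\V'}\bigl(\overline V+M^{j+r_2}G\bigr)\subseteq\overline{V'}+M^jG.
\end{equation}
For given $r_1$ and $r_2$ these statements are decidable, so both constants can be found by search.

(1) Let $r>r_1+r_2$, and fix $z\in C$ with $\hat\eta(z)\neq\bot$. For $j\geq n$ and $z'\in z+M^jG$, we have $\delta(z)\in\overline{V(z')}+M^{j+r}G$. By \eqref{eq:local} and \eqref{eq:r2}, we can write
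\[
\delta(z)=v_j+\delta_j,\qquad v_j\in\overline{V_j(z)},\quad\delta_j\in M^{j+r_1+1}G,
\]
and we may take $v_n=0$. Then $\delta_j-\delta_{j+1}$ lies in $\overline{V_{j+1}(z)}\cap M^{j+1+r_1}G$, and both $z+\delta_j$ and $z+\delta_{j+1}$ lie in $z+M^{j+1}G$. By \eqref{eq:r1}, $\hat\eta(z+\delta_j)$ does not depend on $j$. It equals $\hat\eta(\gamma(z))$ for $j=n$, and $\hat\eta(z)$ for large $j$.

(2) By Lemma~\ref{lem:sep}, for large $r\geq r_1$ and every state $\psi$, the inequality $\Delta_\psi(s)\leq\epsilon_r$ implies $s\in\overline{V(\psi)}+M^{r_1+1}G$. Fix $z\in C$. For $j\geq n$ we construct $v_j\in\overline{V_j(z)}$ such that $\delta_j=\delta(z)-v_j$ lies in $M^{j+r_1}G$, and $\gamma_j=\gamma-v_j$ preserves $\hat\eta$ on $z+M^jG$. We start with $v_n=0$.

Suppose that $v_j$ is given. On $z+M^jG$ we have $\gamma_j(z')\equiv z'+\delta_j$ modulo $M^{j+r}G$. So $\hat\eta(z')=\hat\eta(z'+\delta_j)$, unless $\eta$ is nonconstant on $z'+\delta_j+M^{j+r}\Z^d$. The exceptional points form a proportion at most $\epsilon_r$ of the coset. Hence $\delta_j=v+\delta_{j+1}$ with $v\in\overline{V_j(z)}$ and $\delta_{j+1}\in M^{j+1+r_1}G$. By \eqref{eq:r1}, $v$ is a period of $\hat\eta$ on $z+M^jG$, so $v_{j+1}=v_j+v$ has the required properties. Finally, $\delta(z)=\lim v_j\in\overline{V(z)}$.
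\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The implication $(3)\Rightarrow(1)$ is trivial.

\smallskip
$(1)\Rightarrow(2)$. Let $\xi\in X_\eta$ be $L$-automatic. By \eqref{eq:tau}, we have $\hat\xi=\hat\eta(\cdot+\tau)$ for some $\tau$. Each $V\in\V$ is the period space of some $\eta1_{C+\tau}$, and hence of the $L$-automatic configuration $\xi1_C$. So it is $L$-invariant.

Take $r$ from Lemma~\ref{lem:small}(2), and $n_0,k_0$ from Lemma~\ref{lem:near}. Fix $z_0\in G$. For each $n$ there are an $M$-state $\psi_n$ of $\eta$, an $L$-state $\phi_n$ of $\xi$, and points $z_n,z'_n\in G$ such that
\[
\hat\eta(z_0+M^nv)=\hat\psi_n(z_n+v),\qquad\hat\eta(z_0+L^nv)=\hat\phi_n(z'_n+v)\qquad(v\in G).
\]
By the pigeonhole principle, there are $n\geq n_0$ and $n'=n+k$, with $k$ a positive multiple of $k_0$, such that $\psi_n=\psi_{n'}$, $\phi_n=\phi_{n'}$ and
\[
\sigma=z_n-z_{n'}\in M^{r+e}G,\qquad\sigma'=z'_n-z'_{n'}\in L^{r+2e}G.
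\]
The maps
\[
\alpha(z)=z_0+M^k(z-z_0)+M^{n'}\sigma,\qquad\beta(z)=z_0+L^k(z-z_0)+L^{n'}\sigma'
\]
preserve $\hat\eta$ on $z_0+M^nG$ and on $z_0+L^nG$, respectively. So both preserve it on $C=z_0+M^{n+e}G$. By Lemma~\ref{lem:near}, the map
\[
\gamma(z)=z_0+g_k(z-z_0)+M^{-k}(L^{n'}\sigma'-M^{n'}\sigma)
\]
is $r$-small on $C$. Since $\alpha\circ\gamma=\beta$, it preserves $\hat\eta$. Lemma~\ref{lem:small}(2) now gives
\begin{equation}\label{eq:diff}
(g_k-\mathrm{id})(z-z')\in\overline V\qquad\text{for all }V\in\V\text{ and }z,z'\in D_V\cap C.
\end{equation}

The map $\alpha$ sends $C$ into itself and preserves $\hat\eta$, so $V(\alpha(z))=M^kV(z)=V(z)$. Let $z,z'\in D_V\cap C$ be rational, and put $s=z-z'$. Applying \eqref{eq:diff} to $\alpha^j(z)$ and $\alpha^j(z')$, we get $(L^k-M^k)M^{jk}s\in V$ for all $j\geq0$. By induction, $(L^{jk}-M^{jk})s\in V$ for all $j$, and \eqref{eq:neat} gives $s\in H_V$. Rational points are dense in $D_V\cap C$, so all differences of points of this set lie in $\overline{H_V}$. Finitely many such cosets $C$ cover $G$, which gives $(\star)$.

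\smallskip
$(2)\Rightarrow(3)$. Take $r$ from Lemma~\ref{lem:small}(1), and $n_0,k_0$ from Lemma~\ref{lem:near}. It suffices to bound, for each $R$, the number of functions
\begin{equation}\label{eq:functions}
u\mapsto\eta(f+L^nNu),\qquad n\geq\max(n_0,\ell),\quad\|L^{-n}f\|\leq R.
\end{equation}
Indeed, for a suitable $R$, each $L$-state of such a level is determined by $N^d$ of these functions. Write $f=f'+M^nt$, with $f'$ in the level-$n$ digit set of $M$, and let $\psi=\eta_{n,f'}$. The function in \eqref{eq:functions} is then $u\mapsto\psi(t+Ng_nu)$.

For $V\in\V$, the set $D_V^\psi=\{z:f'+M^nz\in D_V\}$ depends only on $\psi$ and $V$. When it is nonempty, fix a rational point $z_{\psi,V}$ in it, and put
\[
w_V=g_n^{-1}(z_{\psi,V}-t)\bmod V.
\]
The vectors $w_V\in\Q^d/V$ have bounded denominators. We check that they are also bounded in $\R^d/\R V$. Fix finitely many rational points of $D_V$, one in each coset of $M^\ell G$ that meets $D_V$. By $(\star)$, one of them, say $z_*$, satisfies $f'+M^nz_{\psi,V}-z_*\in H_V$. Since $L=M$ on $H_V/V$, we have, modulo $V$,
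\begin{align*}
w_V&=L^{-n}(f'+M^nz_{\psi,V}-z_*)+L^{-n}(z_*-f)\\
&=z_{\psi,V}+M^{-n}(f'-z_*)+L^{-n}(z_*-f),
\end{align*}
and this is bounded. So the \emph{type}
\[
\bigl(\psi,\ n\bmod k_0,\ t\bmod M^r\Z^d,\ (w_V)_V\bigr)
\]
takes a finite and computably bounded number of values.

It remains to show that the type determines the function. Consider two functions of the same type, with parameters $(n,t)$ and $(n',t')$, where $n\leq n'$. Put
\[
g=g_{n'}g_n^{-1}=M^{-n}g_{n'-n}M^n,\qquad\gamma(z)=t'+g(z-t).
\]
By Lemma~\ref{lem:near}, $\gamma$ is $r$-small on $G$. For $z=z_{\psi,V}$ we have
\[
\gamma(z)-z=g_{n'}\bigl(g_n^{-1}(z-t)-g_{n'}^{-1}(z-t')\bigr)\in V,
\]
because the two types agree. Since $n\geq\ell$, condition $(\star)$ shows that $D_V^\psi\subseteq z_{\psi,V}+\overline{H_V}$. Also, $g-\mathrm{id}$ maps $\overline{H_V}$ into $\overline V$. Hence $\gamma(z)-z\in\overline V$ on all of $D_V^\psi$. Given any $z\in G$, we may take for $V$ the local period space of $\psi$ at $z$. So Lemma~\ref{lem:small}(1) applies to $\psi$, and
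\[
\psi(t+Ng_nu)=\psi(\gamma(t+Ng_nu))=\psi(t'+Ng_{n'}u)\qquad\text{for all }u\in\Z^d.\qedhere
\]
\end{proof}

\section{Decidability of the factorization and isomorphism problems}\label{sec:main}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Replace $(L,M)$ by a neat power, and compute $y$ and $\eta$ as in Proposition~\ref{prop:companion}. The following procedure either shows that $\eta$ is not shared, in which case we \emph{reject}, or computes an automaton for $\eta$ in base $L$.
\begin{enumerate}
\item Compute $V(\eta)$. If it is $\Q^d$, then $\eta$ is $L$-automatic and we stop. If it is not $L$-invariant, reject. Otherwise, use (S3) to make $\eta$ aperiodic.
\item Look for a splitting, using Lemma~\ref{lem:split}. If there is none, reject, by Proposition~\ref{prop:cobham}. Otherwise replace $\eta$ by $\eta^\pi$, where $\pi$ is the inclusion of the sum of the lattices of the blocks. Both matrices are now block diagonal.
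\item Apply Proposition~\ref{prop:product} repeatedly, separating the blocks in decreasing order of ratio. Reject if some configuration has infinitely many slices. Otherwise $\eta$ is a function of configurations $\eta_1,\dots,\eta_s$ on the blocks, and these are shared if $\eta$ is.
\item For each $i$, compute $h$ such that $\eta_i^{(h)}$ is $M_i$-Toeplitz, and test $(\star)$. If one test fails, reject. Otherwise Theorem~\ref{thm:rigid} gives an automaton for each $\eta_i$ in base $L_i$, and Lemma~\ref{lem:closure} gives one for the original $\eta$ in base $L$.
\end{enumerate}
If the procedure rejects, then $Y$ is not $L$-automatic, by Proposition~\ref{prop:companion}(3). If it does not, then $y$ is effectively $L$-automatic, by Proposition~\ref{prop:companion}(2).
\end{proof}

Primitive substitutive subshifts are minimal and effectively automatic, so the next statement contains Theorem~\ref{thmA}.

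\begin{theorem}\label{thm:general}
Let $X$ be an $L$-automatic subshift and $Y$ an $M$-automatic subshift. Assume that $Y$ is minimal, or that $L$ and $M$ have a common power. Then it is decidable whether $X$ factors onto $Y$, and whether $X$ and $Y$ are isomorphic.
\end{theorem}

\begin{proof}
If the matrices have a common power, apply Theorem~\ref{thm:same}. Suppose that $Y$ is minimal. Every symbolic factor of $X$ is $L$-automatic, by Lemma~\ref{lem:closure}(1). So both answers are negative if Theorem~\ref{thmB} finds that $Y$ is not $L$-automatic. Otherwise that theorem provides an $L$-automatic point of $Y$, and we apply Theorem~\ref{thm:same}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $Y$ be aperiodic, minimal and automatic for both matrices. The configuration $\eta$ of Proposition~\ref{prop:companion} is aperiodic and shared. By Proposition~\ref{prop:cobham}, every neat power of $(L,M)$ has a splitting. This also proves the last assertion, since factors of $L$-automatic subshifts are $L$-automatic.

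For the converse, we may assume that $(L,M)$ is neat and has a splitting. Suppose first that there is one block, and normalize its ratio to $1$. Choose $z_0\in G\setminus\Z^d$ with eventually periodic expansion; this is possible because $G\setminus\Z^d$ is definable and nonempty. Let $\eta(u)$ be the parity of the largest $n$ such that $u-z_0\in M^nG$. Then $\eta$ is $M$-Toeplitz, and $\hat\eta$ takes the value $\bot$ exactly at $z_0$. The states along the expansion of $z_0$ are therefore aperiodic, and all other states are constant. So $\V=\{0,\Q^d\}$, $D_0=\{z_0\}$ and $H_{\Q^d}=\Q^d$. Thus $(\star)$ holds, and $\eta$ is $L$-automatic by Theorem~\ref{thm:rigid}.

For several blocks, make this construction on the image of $\Z^d$ in each quotient $\Q^d/\bigoplus_{j\neq i}E_j$. Pull the resulting configurations back to $\Z^d$ and take their tuple. It is Toeplitz, aperiodic and automatic for both matrices.

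The two implications show that the condition can be tested on any one neat power, so it is decidable by Lemma~\ref{lem:split}.
\end{proof}

\subsection{The linear representation group}
The \emph{linear representation group} of a subshift $X$ consists of the matrices $A\in GL_d(\Z)$ for which some homeomorphism $\phi$ of $X$ satisfies $\phi\circ S^u=S^{Au}\circ\phi$ for all $u$. C.~Cabezas and S.~Petite \cite{CP} asked whether membership in this group is decidable for constant-shape substitutions.

\begin{corollary}
Given a primitive constant-shape substitution $\zeta$ and $A\in GL_d(\Z)$, it is decidable whether $A$ belongs to the linear representation group of $X_\zeta$.
\end{corollary}

\begin{proof}
Membership means that $X_\zeta$ is isomorphic to $\{x\circ A:x\in X_\zeta\}$. This subshift is minimal, and it is $A^{-1}LA$-automatic by Lemma~\ref{lem:closure}(2). Apply Theorem~\ref{thm:general}.
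\end{proof}

\section{Future works and discussions}\label{sec:future}

\subsection{Non-minimal targets}
Theorem~\ref{thm:general} does not cover a non-minimal target when the matrices have no common power. Our reduction to Toeplitz configurations uses minimality, and the densities of Section~\ref{sec:cobham} do not detect sparse sets. A solution would probably require an effective form of the results of \cite{CS,Bur} for noncommuting matrices.

\begin{question}
Is isomorphism decidable for all automatic subshifts, without minimality and with arbitrary expansion matrices?
\end{question}

\subsection{Complexity}
Our algorithm uses B\"uchi's decision procedure and several searches, and we have not estimated its running time. Apart from Theorem~\ref{thm:same}, the main test is $(\star)$, which concerns only the period spaces of the states and the paths between them.

\begin{question}
What is the complexity of the isomorphism problem for primitive constant-shape substitutions in a fixed dimension?
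\end{question}

\begin{thebibliography}{99}
\bibitem{AM} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.
\bibitem{BR} J.~Berstel and C.~Reutenauer, \emph{Noncommutative rational series with applications}, Cambridge University Press, 2011.
\bibitem{BHMV} V.~Bruy\`ere, G.~Hansel, C.~Michaux and R.~Villemaire, Logic and $p$-recognizable sets of integers, \emph{Bull. Belg. Math. Soc.} 1 (1994), 191--238.
\bibitem{Bu} J.~R. B\"uchi, On a decision method in restricted second order arithmetic, in \emph{Logic, Methodology and Philosophy of Science}, Stanford University Press, 1962, 1--11.
\bibitem{Bur} L.~Burnett, Generalizing Cobham's theorem to $F$-automata, arXiv:2611.36743.
\bibitem{BFY} \'A.~Bustos-Gajardo, R.~Fokkink and R.~Yassawi, Cobham's theorem for the Gaussian integers, arXiv:2510.01440.
\bibitem{BKY} \'A.~Bustos-Gajardo, J.~Kellendonk and R.~Yassawi, Almost automorphic and bijective factors of substitution shifts, arXiv:2307.01787.
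\bibitem{Ca} C.~Cabezas, Homomorphisms between multidimensional constant-shape substitutions, arXiv:2106.10504.
\bibitem{CL} C.~Cabezas and J.~Leroy, Decidability of the isomorphism problem between multidimensional substitutive subshifts, arXiv:2403.11357.
\bibitem{CP} C.~Cabezas and S.~Petite, Large normalizers of $\Z^d$-odometers systems and realization on substitutive subshifts, arXiv:2309.10156.
\bibitem{CS} F.~L. Chiera and T.~Safer, A Cobham theorem for expansive bases in orders of number fields, arXiv:2611.27882.
\bibitem{Co} A.~Cobham, On the base-dependence of sets of numbers recognizable by finite automata, \emph{Math. Systems Theory} 3 (1969), 186--192.
\bibitem{CD} M.~I. Cortez and F.~Durand, Self-similar tiling systems, topological factors and stretching factors, arXiv:0712.4334.
\bibitem{De} F.~M. Dekking, The spectrum of dynamical systems arising from substitutions of constant length, \emph{Z. Wahrscheinlichkeitstheorie Verw. Gebiete} 41 (1978), 221--239.
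\bibitem{Du} F.~Durand, Cobham--Semenov theorem and $\N^d$-subshifts, arXiv:0712.4337.
\bibitem{DL} F.~Durand and J.~Leroy, Decidability of the isomorphism and the factorization between minimal substitution subshifts, arXiv:1806.04891.
\bibitem{Fa} I.~Fagnot, Sur les facteurs des mots automatiques, \emph{Theoret. Comput. Sci.} 172 (1997), 67--89.
\bibitem{FG} G.~Fuhrmann and M.~Gr\"oger, Constant length substitutions, iterated function systems and amorphic complexity, \emph{Math. Z.} 295 (2020), 1385--1404.
\bibitem{GK} M.~Gr\"oger and E.~Krawczyk, Tameness, nullness, and amorphic complexity of automatic systems, arXiv:2602.23267.
\bibitem{LM} M.~Lema\'nczyk and C.~M\"ullner, Automatic sequences are orthogonal to aperiodic multiplicative functions, \emph{Discrete Contin. Dyn. Syst.} 40 (2020), 6877--6918.
\end{thebibliography}

\end{document}
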